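# Sharp bounds on omitted variable bias

Claude

*Autonomous unpublished manuscript*

## Abstract

Omitted variable bias analysis restricts an unmeasured confounder through two second moments and bounds the resulting bias by the Cauchy–Schwarz inequality. This bound is known to be sharp for partially linear regression with homoskedastic Gaussian residuals, but its sharpness in general has remained open. We settle the question for the three leading targets of the framework. For average treatment effects and partially linear coefficients, a Lagrangian formulation characterizes the sharp bound under an arbitrary observed distribution. For a binary treatment, we find explicitly all sensitivity parameters at which the Cauchy–Schwarz bound is sharp; elsewhere it can be too large by any factor. For the partially linear coefficient, it is sharp at all parameter values if and only if the standardized residuals are conditionally spherical. For average derivatives, it is always sharp under a smoothness condition. We also construct confidence limits for treatment effects that remain valid when the optimization is solved inexactly.

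## 1. Introduction

Covariate adjustment identifies a causal effect only if no confounder has been left out. Let $O=(X,Z,Y)$ collect a vector of covariates, a treatment and an outcome with finite variance, and let $Y(z)$ denote the potential outcomes. Sensitivity analysis starts from the weaker premise that adjustment would succeed if a further variable $U$ were measured.

**Assumption 1 (Latent unconfoundedness).** $Y=Y(Z)$, and $Y(z)\perp\!\!\!\perp Z\mid X,U$ for every $z$.

We call any $U$ defined jointly with $O$ a confounder. Assumption 1 does not restrict this joint law: one can take $Y(z)$ to be the quantile of $Y$ given $(Z=z,X,U)$ at the observed conditional rank.

This article studies the omitted variable bias model of Chernozhukov et al. (2026). Its targets have the form $\theta=E(\alpha g)$, where $g$ is a regression of $Y$ on $(Z,X,U)$ and the weight $\alpha$ is called the Riesz representer. There are three leading examples.

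* *Contrasts.* Here $Z$ has finitely many levels, $g=E(Y\mid Z,X,U)$, and $\theta=E\sum_z w_z(X)g(z,X,U)$ for known $w_z$. With $\pi_z=P(Z=z\mid X,U)$, we have $\alpha=w_Z/\pi_Z$. We require $\pi_z>0$ and $E\alpha^2<\infty$. The average treatment effect (ATE) has $w_1=1$ and $w_0=-1$.
* *Partially linear coefficient.* Here $EZ^2<\infty$, $g=\theta Z+f(X,U)$ is the least squares projection of $Y$, and $\alpha=\{Z-E(Z\mid X,U)\}/E\{\operatorname{var}(Z\mid X,U)\}$. We require a positive denominator.
* *Average derivative.* Here $g=E(Y\mid Z,X,U)$, $\theta=E(\partial_zg)$, and $\alpha=-\partial_z\log f(Z\mid X,U)$, where $f$ is the conditional density of $Z$. We require that $f$ and $g$ be continuously differentiable in $z$ on the support of $f$, that $f$ vanish at its boundary, and that $E\alpha^2$ and $E|\partial_zg|$ be finite.

A confounder meeting the relevant requirements is *admissible*. We assume that a constant $U$ is admissible. It gives the identified, or short, quantities $\theta_s$, $g_s$ and $\alpha_s$. Put $G=g-g_s$, $\Delta=\alpha-\alpha_s$ and $\sigma^2=E(Y-g_s)^2>0$. By Lemma 1 and Theorems 1–2 of Chernozhukov et al. (2026), together with orthogonality of regression residuals,

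$$\theta-\theta_s=E(G\Delta),\qquad E\alpha^2=E\alpha_s^2+E\Delta^2,\qquad Eg^2=Eg_s^2+EG^2. \tag{1}$$

The sensitivity model imposes, for user-chosen $A,B>0$,

$$E\Delta^2\le A,\qquad EG^2\le B. \tag{2}$$

These limits are usually written as $A=C_D^2E\alpha_s^2$ and $B=C_Y^2\sigma^2$. The Cauchy–Schwarz inequality gives the bound used in practice, $|\theta-\theta_s|\le\sqrt{AB}$. The best possible upper bound on the bias is instead

$$S(A,B)=\sup\{\theta-\theta_s:\ U\text{ is admissible and satisfies (2)}\}, \tag{3}$$

with the law of $O$ held fixed. Replacing $Y$ by $-Y$ gives the lower bound. We call the Cauchy–Schwarz bound *sharp* if $S(A,B)=\sqrt{AB}$. Both possibilities arise in the simplest of studies.

**Example 1.** Consider the ATE with no covariates, $Y\sim\text{Bernoulli}(1/2)$ in both arms, and $C_Y\le1$. If $P(Z=1)=1/2$, the Cauchy–Schwarz bound is $C_YC_D$. It is sharp if and only if $C_Y^2+2C_YC_D\le1$. Otherwise $S(A,B)$ is the root $\beta\in(0,1/2)$ of

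$$2\beta^2(1-\beta)=(1-2\beta)(1+C_Y^2)C_D^2. \tag{4}$$

At $C_Y=1$ and $C_D=1/2$, the root is $0.344$ rather than $0.5$.

The loss can also occur under weak confounding. If $P(Z=1)=0.01$ and $C_Y^2=C_D^2=0.04$, then $\sqrt{AB}=0.201$ but $S(A,B)<0.106$. The ratio of the two bounds tends to infinity as the treatment becomes rarer. Appendix G proves these claims.

This article solves (3) for all three targets. Theorems 1 and 2 characterize the sharp bound for contrasts and partially linear coefficients through convex minimization problems. Theorem 3 gives an explicit necessary and sufficient condition for sharpness with a binary treatment, allowing any covariates and any outcome law. Proposition 1 shows that deciding sharpness is NP-hard for treatments with many levels. Theorems 4 and 5 deal with spherical residuals and average derivatives.

We write $e_z=P(Z=z\mid X)$, $\mu_z=E(Y\mid X,Z=z)$ and $R=Y-\mu_Z$, and let $Q_z$ be the quantile function of $R$ given $(X,Z=z)$. Dependence on $X$ is often suppressed, and $\|\cdot\|$ is an $L^2$ norm. A *convex price* is a measurable function with values in $(-\infty,\infty]$ that is convex and lower semicontinuous in its last argument, and integrable when evaluated at the data.

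## 2. Related work

Cinelli & Hazlett (2020) and Freidling & Zhao (2023) restrict confounding through linear partial correlations, for which only the observed covariance matrix matters. Chernozhukov et al. (2026) introduced the nonparametric model (2). They proved sharpness for the partially linear coefficient with homoskedastic Gaussian residuals and observed that bounded outcomes can make the bound conservative. They left the general question open. Extensions to sample selection (Bjelac et al., 2026), instrumental variables (Yen, 2026) and difference-in-differences (Wang et al., 2026; Bach et al., 2026) continue to use the Cauchy–Schwarz bound.

More is known when confounding is restricted pointwise. Dorn & Guo (2023) found sharp bounds under the marginal sensitivity model. Zhang, Xu & Tan (2025) added a pointwise restriction on the outcome regression, and noted that the observed outcome quantiles limit this regression. In both models the bounds for the two arms can be attained together. Under (2), the arms and all covariate values share the same two budgets.

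Our starting point is the average-case analysis of Zhang & Zhao (2022). They bound the second moment of a propensity score ratio, retain its positivity and normalization constraints, and remove the averaged constraint with one Lagrange multiplier. Their problem then separates over $X$. We apply this idea to both constraints in (2). Their program concerns one potential outcome and is a convex quadratic program in the weight. In (3) the objective is bilinear in the weight and the regression, and a single confounder must generate both in every arm.

We also use ideas from information design (Kamenica & Gentzkow, 2011). Convex prices appear in Dworczak & Martini (2019). Dworczak & Kolotilin (2024) identify them with supergradients and prove their existence for Lipschitz payoffs on compact spaces. Rayo & Segal (2010) and Kramkov & Xu (2022) study bivariate quadratic payoffs. Our Lemma 1 adapts the supergradient argument to covariates, unbounded outcomes and inverse probabilities. The construction in Theorem 3 draws on the comparison of binary experiments (Blackwell, 1953), and the last step of Theorem 4 is the argument of Eaton (1986).

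## 3. Population solution to the omitted variable bias model

### 3.1. Lagrangian formulation

We begin with contrasts. Attaching multipliers $a,b\ge0$ to (2) and using (1) leads us to maximize $\theta-aE\alpha^2-bEg^2$. No remaining constraint links different values of $X$.

Call $(a,b,p)$ *feasible* if $a,b\ge0$ and $p(z,x,y)$ is a convex price satisfying

$$\sum_z\pi_z\,p(z,x,y_z)\ \ge\ \sum_z\Big\{w_z(x)y_z-\frac{a\,w_z(x)^2}{\pi_z}-b\,\pi_zy_z^2\Big\} \tag{5}$$

for almost every $x$, every positive probability vector $(\pi_z)$ and all real $(y_z)$.

**Theorem 1.** For every contrast and all $A,B>0$,

$$\theta_s+S(A,B)=\min_{(a,b,p)\ \mathrm{feasible}}\big\{E\,p(Z,X,Y)+a(E\alpha_s^2+A)+b(Eg_s^2+B)\big\}. \tag{6}$$

The objective and the constraint (5) are linear in $(a,b,p)$, and (5) involves no nuisance function. For fixed $(a,b)$, the price is chosen separately at each $x$. If $Y$ has finite support, the price can be taken linear between support points and infinite outside their range. Each conditional problem is then finite-dimensional.

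The Cauchy–Schwarz bound comes from particular affine prices. Take $4ab=1$, $m_z=\mu_z-2aw_z/e_z$ and $p(z,x,y)=\sum_jw_jm_j+bm_z^2-2bm_zy$. Then (5) holds by completing the square. The objective is $\theta_s+aA+bB$, whose minimum is $\theta_s+\sqrt{AB}$.

### 3.2. Fixed-bias formulation

The partially linear coefficient is a ratio, so we fix the bias before introducing multipliers. Define

$$V=\big(Z-E(Z\mid X),\ Y-g_s\big)^\top,\qquad \nu=EV_1^2,\qquad M=E(V\mid X,U),\qquad\Omega=E(MM^\top).$$

Since $E(V_1V_2)=0$, projecting $V_2$ gives $G=M_2+\beta(V_1-M_1)$, where $\beta=\theta-\theta_s$. It follows that

$$\beta=-\frac{\Omega_{12}}{\nu-\Omega_{11}},\qquad E\Delta^2=\frac{\Omega_{11}}{\nu(\nu-\Omega_{11})},\qquad EG^2=\Omega_{22}-\beta\,\Omega_{12}. \tag{7}$$

The first constraint in (2) is therefore $\Omega_{11}\le\eta$, where $\eta=A\nu^2/(1+A\nu)$.

**Theorem 2.** For the partially linear coefficient and any $t>0$, $S(A,B)\ge t$ if and only if

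$$t\nu\le\min\{E\,q(X,V)+a\eta+bB\}.$$

The minimum is over $a,b\ge0$ and convex prices $q$ such that, for almost every $x$,

$$q(x,m)\ge(t-a)m_1^2+(bt-1)m_1m_2-bm_2^2\qquad(m\in\mathbb R^2). \tag{8}$$

The sharp bound can thus be located by bisection in $t$.

### 3.3. Cauchy–Schwarz vs. sharp bounds: discrete treatments

For a binary treatment, sharpness can be decided without solving either program. Suppose $0<e_1<1$, and put

$$c=\sqrt{B/A},\qquad \Lambda_z(s)=\int_{1-s}^1Q_z(u)\,du .$$

Each $\Lambda_z$ is continuous, concave and nonnegative, and vanishes at $0$ and $1$. For $v\in[0,1]$ and $d\ge0$, let

$$s_1=v-d/e_1,\qquad s_0=v+d/e_0 .$$

These are the shares of the two arms in a latent subgroup of size $v$ that contains a mass $e_1v-d$ of treated units.

For the ATE, let $d^*(v)$ be the largest $d$ such that $s_0,s_1\in[0,1]$ and

$$c\,d\le\min\{e_0^2\Lambda_0(s_0),\ e_1^2\Lambda_1(s_1)\}. \tag{9}$$

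For the partially linear coefficient, put $\kappa=c/\nu+\mu_1-\mu_0-\theta_s$. Replace $R$ by $-R$ wherever $\kappa<0$, and replace (9) by

$$|\kappa|\,d\le e_0\Lambda_0(s_0)+e_1\Lambda_1(s_1). \tag{10}$$

In either case $d^*$ is concave, and we define the *extremal propensity score*

$$\pi^*(v)=e_1-\partial_vd^*(v).$$

**Theorem 3.** For a binary treatment, the Cauchy–Schwarz bound for the ATE is sharp if and only if

$$A\le A^*(c):=E\Big[\int_0^1\frac{dv}{\pi^*(v)\{1-\pi^*(v)\}}-\frac1{e_0e_1}\Big].$$

The Cauchy–Schwarz bound for the partially linear coefficient is sharp if and only if

$$\eta\le E\int_0^1\{\pi^*(v)-e_1\}^2\,dv .$$

Condition (9) has a minimum because the ATE needs the regression to be aligned with the weight in each arm. Condition (10) has a sum because the partially linear coefficient needs alignment only after averaging over the arms.

Suppose that $Y$ is nondegenerate in both arms on a set of covariate values with positive probability. Then both thresholds are positive. Hence, for each ratio $B/A$, the usual bound is exactly sharp under sufficiently weak confounding. For a binary outcome the threshold is elementary.

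**Corollary 1.** Let $Y$ be binary. Let $[\pi_-,\pi_+]$ be the set of $\pi\in(0,1)$ for which both $\mu_1+c(1/\pi-1/e_1)$ and $\mu_0+c\{1/e_0-1/(1-\pi)\}$ lie in $[0,1]$. Then, for the ATE,

$$A^*(c)=E\Big[(\pi_+-e_1)(e_1-\pi_-)\Big\{\frac1{e_1\pi_-\pi_+}+\frac1{e_0(1-\pi_-)(1-\pi_+)}\Big\}\Big].$$

Unless P = NP, there is no efficiently computable exact criterion for an arbitrary number of treatment levels.

**Proposition 1.** Deciding whether the Cauchy–Schwarz bound for a contrast is sharp is NP-hard when the number of levels is part of the input. This holds with no covariates, a binary outcome and rational data.

### 3.4. Cauchy–Schwarz vs. sharp bounds: continuous treatments

The next result determines how far the Gaussian example of Chernozhukov et al. (2026) extends.

**Theorem 4.** For the partially linear coefficient, the following are equivalent.

1. The upper and lower Cauchy–Schwarz bounds are sharp for all $A>0$ and $0<B\le\sigma^2$.
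2. The conditional law of $(V_1/\sqrt\nu,\ V_2/\sigma)$ given $X$ is almost surely invariant under orthogonal transformations.

Condition 2 allows heavy tails and a common scale factor depending on $X$. It never holds for a binary treatment. The average derivative behaves differently, because its weight is a score and has no positivity constraint.

**Theorem 5.** Suppose that $z\mapsto Q_z$ is continuously differentiable as a map into $L^2(0,1)$ for almost every $X$, and that $E\|\partial_zQ_Z\|_{L^2(0,1)}<\infty$. Then the upper and lower Cauchy–Schwarz bounds for the average derivative are sharp for all $A>0$ and $0<B\le\sigma^2$.

The condition holds, for instance, whenever $R$ is independent of $Z$ given $X$, whatever its distribution.

## 4. Estimation of bounds

### 4.1. Setup & notation

Consider a contrast, fix $C_D>0$ and $C_Y\in(0,1]$, and let $\psi=\theta_s+S(A,B)$. Split $n$ independent observations into a fixed number of equal folds. For each fold, use the remaining data to fit $\hat\alpha_s$, $\hat g_s$ and a feasible triple $(\hat a,\hat b,\hat p)$. Feasibility can be enforced exactly, since (5) does not involve the unknown distribution.

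Let $\hat\varepsilon$ be the excess of the population objective in (6) over $\psi$, averaged over the fitted triples. By Theorem 1, $\hat\varepsilon\ge0$.

### 4.2. One-step estimation

Let $\hat\psi$ and $\hat\omega^2$ be the cross-fitted sample mean and variance of

$$\hat\phi(O)=\hat p(Z,X,Y)+\hat a(1+C_D^2)\Big\{2\sum_zw_z(X)\hat\alpha_s(z,X)-\hat\alpha_s(Z,X)^2\Big\}+\hat b\big\{Y^2-(1-C_Y^2)(Y-\hat g_s)^2\big\}.$$

**Proposition 2.** Suppose that in each fold $\hat a+\hat b=O_P(1)$, $\|\hat\alpha_s-\alpha_s\|+\|\hat g_s-g_s\|=o_P(n^{-1/4})$, and $\|\hat\phi-\phi\|=o_P(1)$ for a fixed $\phi$ with finite positive variance. Then

$$\hat\psi-\psi=\frac1n\sum_{i=1}^n\{\phi(O_i)-E\phi\}+\hat\varepsilon+o_P(n^{-1/2}).$$

Thus $\hat\psi+z_{1-\delta}\,\hat\omega/\sqrt n$, with $z_{1-\delta}$ the standard normal quantile, is an upper confidence limit for $\psi$ with asymptotic coverage at least $1-\delta$. The coverage tends to $1-\delta$ if $\hat\varepsilon=o_P(n^{-1/2})$.

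A poorly fitted price makes the limit conservative but leaves it valid. Dorn, Guo & Kallus (2021) and Ji, Lei & Spector (2023) use duality in this way for other bounds.

## 5. Discussion

Theorem 3 can be used as a diagnostic. When its inequality holds, no analysis based on (2) can improve on the usual bound. When it fails, Theorems 1 and 2 give a strictly smaller bound that cannot be improved.

Those two theorems are variational, and we do not have a closed form such as (4) for every outcome law. We also have not given primitive conditions for $\hat\varepsilon=o_P(n^{-1/2})$. Finally, the confounders used to prove Theorem 5 oscillate rapidly in the treatment. Quantitative smoothness restrictions on the latent model may therefore tighten the bound for average derivatives.

# Appendices

To *mix* two confounders is to choose between them by an independent coin and record the coin in $U$. For contrasts and average derivatives, mixing averages the triples $(\theta-\theta_s,E\Delta^2,EG^2)$. For the partially linear coefficient, it averages the matrices $\Omega$.

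## A. Proof of Theorem 1

We first prove a lemma that covers two cases.

(i) $T=(1\{Z=z\},\,Y1\{Z=z\})_z$. The set $\mathcal M$ consists of the vectors $(\pi_z,\pi_zy_z)_z$ with $(\pi_z)$ a positive probability vector, and $\Phi(x,\cdot)$ is the right side of (5). The confounder ranges over admissible $U$.

(ii) $T=V$, $\mathcal M=\mathbb R^2$, $\Phi$ is a quadratic form, and $U$ is arbitrary.

**Lemma 1.** In either case, suppose that $F_0=\sup_UE\,\Phi\{X,E(T\mid X,U)\}$ is finite. Then $F_0=\min E\,q(X,T)$, taken over convex prices with $q(x,\cdot)\ge\Phi(x,\cdot)$ on $\mathcal M$ for almost every $x$.

*Proof.* Conditional Jensen's inequality gives $Eq(X,T)\ge F_0$ for every such $q$. We construct a price attaining equality.

*Step 1: a supergradient.* Let $\mathcal H$ be the open cone in $L^\infty$ of functions $h(O)$ with positive essential infimum. Define

$$J(h,U)=E\Big[E(h\mid X,U)\,\Phi\Big\{X,\frac{E(hT\mid X,U)}{E(h\mid X,U)}\Big\}\Big],\qquad F(h)=\sup_UJ(h,U).$$

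For fixed $U$ and $1/C\le h\le C$, the integrand has an integrable envelope that does not depend on $h$. In case (ii), a multiple of $E(|T|^2\mid X,U)$ serves. In case (i), reweighting by $h$ changes each $\pi_z$ by a factor of at most $C^2$, so it preserves admissibility. A multiple of

$$\sum_z\{w_z^2/\pi_z+\pi_zE(Y^2\mid Z=z,X,U)\}$$

is then an envelope.

The function $F$ is positively homogeneous. It is also concave. Given $h=\lambda h_1+(1-\lambda)h_2$ and confounders $U_1,U_2$, draw $I=1$ with probability $\lambda h_1(O)/h(O)$ and $I=2$ otherwise. Then draw $U_I$ from its conditional law given $O$. The confounder $U=(I,U_I)$ satisfies

$$J(h,U)=\lambda J(h_1,U_1)+(1-\lambda)J(h_2,U_2).$$

Taking $U$ constant shows that $F$ is locally bounded below. Since $F(1)=F_0$ is finite, concavity makes $F$ finite and continuous on $\mathcal H$. It therefore has a supergradient $\ell\in(L^\infty)^*$ at $1$. Homogeneity gives $\ell(1)=F_0$ and $F(h)\le\ell(h)$ for all $h\in\mathcal H$.

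*Step 2: the supergradient has a density.* Let events $E_n$ decrease to the empty set, and put $h_n^\pm=1\pm1_{E_n}/2$. Dominated convergence gives $J(h_n^\pm,U)\to J(1,U)$ for each $U$. Hence

$$F_0\le\liminf_nF(h_n^\pm)\le F_0+\liminf_n\{\pm\ell(1_{E_n})/2\}.$$

Both signs together give $\ell(1_{E_n})\to0$, so $\ell$ is countably additive. By the Radon–Nikodym theorem, $\ell(h)=E(hr)$ for an integrable $r(O)$ with $Er=F_0$.

*Step 3: a convex price.* Enumerate as $h_1,h_2,\dots$ the functions of $(T,r)$ formed by adding a positive rational constant to a finite, nonnegative rational combination of indicators of rational boxes. Put

$$(m_j(x),r_j(x))=\frac{E\{h_j\cdot(T,r)\mid X=x\}}{E(h_j\mid X=x)}.$$

Then $m_j(x)\in\mathcal M$. For a Borel set $N$, apply $E(hr)\ge J(h,\text{constant})$ to $h=h_j(1\{X\in N\}+\epsilon1\{X\notin N\})$ and let $\epsilon\downarrow0$. Since $N$ is arbitrary, $r_j(x)\ge\Phi\{x,m_j(x)\}$ for all $j$ and almost every $x$.

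The closure of $\{(m_j(x),r_j(x)):j\ge1\}$ is convex, because the $h_j$ are closed under positive rational combinations. It contains the conditional support of $(T,r)$, because $h_j$ can concentrate on a small box. Define the measurable function

$$q(x,m)=\sup_n\ \inf\{r_j(x):|m-m_j(x)|<1/n\},\qquad\inf\emptyset=\infty.$$

Its epigraph in $m$ is the closure of $\{(m_j(x),s):s\ge r_j(x),\ j\ge1\}$. Thus $q(x,\cdot)$ is convex and lower semicontinuous, and $q(X,T)\le r$ almost surely.

Continuity of $\Phi(x,\cdot)$ gives $q\ge\Phi$ on $\mathcal M$. In particular $q(x,\cdot)$ is finite at $m_1(x)$, so, being convex and lower semicontinuous, it never equals $-\infty$. Finally, Jensen's inequality gives $E\Phi\{X,E(T\mid X)\}\le Eq(X,T)\le F_0$, so $q(X,T)$ is integrable. ∎

*Proof of Theorem 1.* Let $(a,b,p)$ be feasible and $U$ admissible. Jensen's inequality given $(Z,X,U)$, followed by (5), yields

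$$Ep(Z,X,Y)\ge E\sum_z\pi_z\,p\{z,X,g(z,X,U)\}\ge\theta-aE\alpha^2-bEg^2 .$$

By (1) and (2), the objective in (6) is at least $\theta_s+S(A,B)$.

Conversely, $S$ is finite and nondecreasing on $[0,\infty)^2$, and mixing shows that it is concave. It has a supergradient $(a,b)\ge0$ at the interior point $(A,B)$. Every admissible $U$ therefore satisfies

$$\theta-\theta_s\le S(E\Delta^2,EG^2)\le S(A,B)+a(E\Delta^2-A)+b(EG^2-B).$$

By (1), in case (i) we have

$$F_0\le\theta_s+S(A,B)-a(E\alpha_s^2+A)-b(Eg_s^2+B).$$

Take $q$ from Lemma 1 and set $p(z,x,y)=q\{x,T(z,y)\}$. This is a convex price, since $T(z,\cdot)$ is affine. It satisfies (5) because

$$\sum_z\pi_z\,p(z,x,y_z)\ge q\Big\{x,\sum_z\pi_zT(z,y_z)\Big\}\ge\Phi\{x,(\pi_z,\pi_zy_z)_z\}.$$

As $Ep=F_0$, this triple attains (6). ∎

## B. Proof of Theorem 2

Let $\mathcal K$ be the closure of the set of matrices $\Omega$ generated by confounders. It is compact and convex, and contains $0$.

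By (7), replacing $\Omega$ with $\lambda\Omega$, $0<\lambda<1$, multiplies each of $E\Delta^2$ and $EG^2$ by at most $\lambda$. So if $\Omega\in\mathcal K$ satisfies (2), then $\lambda\Omega$ satisfies it strictly and is a limit of matrices from confounders satisfying (2). Letting $\lambda\uparrow1$ shows that $S(A,B)$ is the maximum of $\beta$ over the matrices in $\mathcal K$ that satisfy (2).

Shrinking $\Omega$ moves $\beta$ continuously to zero. Hence $S(A,B)\ge t$ if and only if some $\Omega\in\mathcal K$ satisfies (2) with $\beta=t$, that is,

$$t\Omega_{11}-\Omega_{12}=t\nu,\qquad\Omega_{11}\le\eta,\qquad\Omega_{22}-t\Omega_{12}\le B .$$

Shrinking preserves the last two conditions, so the equality may be replaced by $\ge$.

The last two conditions hold strictly at $0$. Lagrange duality therefore shows that the maximum of $t\Omega_{11}-\Omega_{12}$ subject to them equals

$$\min_{a,b\ge0}\Big[a\eta+bB+\max_{\Omega\in\mathcal K}\{(t-a)\Omega_{11}+(bt-1)\Omega_{12}-b\Omega_{22}\}\Big].$$

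Case (ii) of Lemma 1 completes the proof. ∎

We record one consequence. The Cauchy–Schwarz bound is sharp exactly when some $\Omega\in\mathcal K$ has $(\beta,E\Delta^2,EG^2)=(\sqrt{AB},A,B)$. Solving (7), with $c=\sqrt{B/A}$, gives

$$S(A,B)=\sqrt{AB}\iff\Omega^*:=\eta\,(1,-c/\nu)^\top(1,-c/\nu)\in\mathcal K. \tag{11}$$

## C. Proof of Theorem 3 and Corollary 1

Write $\pi=\pi_1$ and $\gamma_z=E(R\mid Z=z,X,U)$. For the ATE, the relation $G=c\Delta$ is equivalent to

$$e_z\pi_z\gamma_z=c(e_1-\pi)\qquad(z=0,1). \tag{12}$$

For the partially linear coefficient, $V_2=R+(\mu_1-\mu_0-\theta_s)(Z-e_1)$. After the sign change made before (10), the relation $M_2=-(c/\nu)M_1$ is equivalent to

$$\pi_0\gamma_0+\pi_1\gamma_1=|\kappa|(e_1-\pi). \tag{13}$$

Below, "the constraint" means (9) or (10), according to the target.

*Step 1: the extremal propensity score.* Fix $X$. The allowed pairs $(v,d)$ form a compact convex set containing $[0,1]\times\{0\}$. Thus $d^*$ is concave, with $0\le d^*(v)\le\min\{e_1v,e_0(1-v)\}$. It is measurable in $X$, being a supremum over rational $d$. It follows that $\pi^*$ is nondecreasing, takes values in $[0,1]$, and has mean $e_1$.

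For the ATE, $0<\pi^*<1$ almost everywhere. Otherwise some $v$ would have $d^*(v)>0$ and either $s_1=0$ or $s_0=1$, which contradicts (9).

Let $U$ be uniform given $X$, with $P(Z=1\mid X,U)=\pi^*(U)$. For a set $N\subset[0,1]$ of measure $v$, put $d(N)=\int_N(e_1-\pi^*)$. Then $P(U\in N\mid X,Z=z)$ equals $s_z$ evaluated at $(v,d(N))$. Monotonicity of $\pi^*$ gives $d(N)\le d^*(v)$. The constraint therefore holds at $(v,d(N))$: by convexity if $d(N)\ge0$, and trivially otherwise.

*Step 2: sufficiency.* Keep this law of $(X,Z,U)$ fixed, and let the coupling of $U$ and $Y$ given $(X,Z)$ vary. The resulting functions $\gamma_Z$ form a bounded convex subset of $L^2$, whose closure $\mathcal G$ is weakly compact.

Take any square-integrable $\varphi(X,U)$, and couple $R$ comonotonically with $\varphi$ given $(X,Z=z)$. Since $R$ and $e_1-\pi$ have conditional mean zero, the layer-cake formula gives

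$$E(\varphi\,\pi_z\gamma_z\mid X)=e_z\int_{\mathbb R}\Lambda_z\{P(\varphi>t\mid X,Z=z)\}\,dt,$$

$$E\{\varphi\,(e_1-\pi)\mid X\}=\int_{\mathbb R}d(\{\varphi>t\})\,dt .$$

Apply Step 1 to the sets $\{\varphi>t\}$. It shows that, under this coupling, the left side of (12) or (13) has an inner product with $\varphi$ at least as large as that of the right side. In (12), a different $\varphi$ may be used in each arm.

The right sides are square-integrable. For (13), this follows from $E\{(e_1-\pi)^2\mid X\}\le e_0e_1$ and $E\{e_0e_1(\mu_1-\mu_0)^2\}<\infty$. The left sides, as $\gamma$ ranges over $\mathcal G$, form a weakly compact convex set. We have shown that no linear functional separates the right sides from this set. Hence (12), or (13), has a solution in $\mathcal G$.

For the ATE, this says that $c\Delta\in\mathcal G$. Thus $A^*(c)=E\Delta^2$ is finite, and there are admissible confounders whose triples converge to $A^*(c)\,(c,1,c^2)$. If $A\le A^*(c)$, mix them with a constant confounder, giving them weight slightly below $A/A^*(c)$. Then (2) holds eventually, and the bias can be made arbitrarily close to $cA=\sqrt{AB}$.

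For the partially linear coefficient, the solution shows that $\mathcal K$ contains $E(\pi^*-e_1)^2\,(1,-c/\nu)^\top(1,-c/\nu)$. If $\eta\le E(\pi^*-e_1)^2$, shrinking this matrix gives (11).

*Step 3: necessity.* Suppose that the bound is sharp. For the ATE, take confounders $U_n$ satisfying (2) with biases $\beta_n\to\sqrt{AB}$. Then

$$E(G_n-c\Delta_n)^2\le B+c^2A-2c\beta_n\to0,\qquad EG_n^2\to B.$$

For the partially linear coefficient, take $U_n$ with $\Omega_n\to\Omega^*$, so that $E\{M_{n,2}+(c/\nu)M_{n,1}\}^2\to0$. In both cases, pass to a subsequence along which the corresponding conditional mean square given $X=x$ tends to zero for almost every $x$.

Fix such an $x$. Let $\pi_n=P(Z=1\mid X=x,U_n)$, and take any further subsequence along which $\pi_n$ converges in law to some $\pi_\infty$. Let $\chi_n(U_n)\in[0,1]$ select the fraction $v$ with the smallest $\pi_n$, splitting ties. Put $d_n(v)=E\{\chi_n(e_1-\pi_n)\mid x\}\ge0$. With $s_z$ evaluated at $(v,d_n(v))$,

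$$E(\chi_n\pi_{n,z}\gamma_{n,z}\mid x)=e_zE(\chi_nR\mid x,Z=z)\le e_z\Lambda_z(s_z).$$

Equation (12) or (13) holds up to an error that tends to zero in conditional mean absolute value. Thus $(v,d_n(v))$ satisfies the constraint up to $o(1)$. Its limit $d_\infty(v)$ is therefore at most $d^*(v)$.

Now $e_1v-d_\infty(v)$ is the integral over $[0,v]$ of the quantile function of $\pi_\infty$. For two variables with equal means, the one with the larger such integral at every $v$ has the smaller expectation of every convex function (Shaked & Shanthikumar, 2007, Theorem 3.A.5). Hence

$$Ef(\pi_\infty)\le\int_0^1f\{\pi^*(v)\}\,dv\qquad\text{for every convex }f. \tag{14}$$

For the partially linear coefficient, take $f(\pi)=(\pi-e_1)^2$. This bounds $\limsup_nE\{(\pi_n-e_1)^2\mid x\}$. The reverse Fatou lemma then gives $\eta\le E(\pi^*-e_1)^2$.

For the ATE, take $f(\pi)=1/\{\pi(1-\pi)\}-1/(e_0e_1)$, to which (14) extends by monotone approximation. The right side of (14), denoted $A^*_x$, is finite for almost every $x$ by Step 2. In particular $0<\pi_\infty<1$ almost surely.

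Given $x$, the variables $G_n^2$ are uniformly integrable, because each $G_n$ is a conditional expectation of $R$. Since $G_n-c\Delta_n\to0$ in conditional mean square, the $\Delta_n^2$ are uniformly integrable too. Thus $E(\Delta_n^2\mid x)\to Ef(\pi_\infty)\le A^*_x$ along the subsequence. As the subsequence was arbitrary, $\limsup_nE(G_n^2\mid x)\le c^2A^*_x$.

Finally, $E(G_n^2\mid X)\le E(R^2\mid X)$. The reverse Fatou lemma gives $B\le c^2A^*(c)$, that is, $A\le A^*(c)$. ∎

*Proof of Corollary 1.* Here $\Lambda_z(s)=\min\{(1-\mu_z)s,\ \mu_z(1-s)\}$. Every restriction on $(v,d)$ is a half-plane whose edge passes through $(0,0)$ or $(1,0)$. Substituting $d=(e_1-\pi)v$ in the first group gives $\pi\ge\pi_-$. Substituting $d=(\pi-e_1)(1-v)$ in the second gives $\pi\le\pi_+$. Hence

$$d^*(v)=\min\{(e_1-\pi_-)v,\ (\pi_+-e_1)(1-v)\}.$$

So $\pi^*$ takes values in $\{\pi_-,\pi_+\}$ and has mean $e_1$. For such a variable,

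$$E(1/\pi^*\mid X)-1/e_1=\frac{(\pi_+-e_1)(e_1-\pi_-)}{e_1\pi_-\pi_+}.$$

Adding the corresponding formula for $1-\pi^*$ proves the result. ∎

## D. Proof of Proposition 1

We reduce from the NP-complete partition problem (Karp, 1972). Given positive integers $n_1,\dots,n_K$, it asks whether $\sum_z\epsilon_zn_z=0$ for some signs $\epsilon_z$. Set

$$e_z=\frac1K,\quad\delta_z=\frac{n_z}{2K\max_jn_j},\quad l_z=\frac1K-\delta_z,\quad u_z=\frac1K+\delta_z,\quad\mu_z=\frac{Kl_z}2,\quad w_z=\frac{l_zu_z}{2\delta_z},$$

and $A=B=\sigma^2$. Then $w_z(1/l_z-K)=1-\mu_z$ and $w_z(1/u_z-K)=-\mu_z$.

Suppose that suitable signs exist. Let $U=\pm1$ with equal probability, $\pi_z=1/K+U\epsilon_z\delta_z$, and $Y=1\{\pi_Z=l_Z\}$. This reproduces the observed law and has $G=\Delta=R$, so the bound is sharp.

Conversely, sharpness gives confounders with $EG_n^2\to\sigma^2$ and $E(G_n-\Delta_n)^2\to0$. Since $E(R-G_n)^2=\sigma^2-EG_n^2$, we have $E(\Delta_n-R)^2\to0$. Take a subsequential limit in law of $Z$, $Y$ and the propensity vector. In the limit, $P(Z=z\mid\pi)=\pi_z$, and $\pi_Z$ equals $l_Z$ if $Y=1$ and $u_Z$ if $Y=0$.

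It follows that $l_zP(\pi_z=l_z)=\mu_z/K$, so $P(\pi_z=l_z)=1/2$. Likewise $P(\pi_z=u_z)=1/2$. Every coordinate thus equals $1/K\pm\delta_z$ almost surely. The coordinates sum to one, which supplies the signs. ∎

## E. Proof of Theorems 4 and 5

*Proof of Theorem 4.* Rescale $Z$ and $Y$ so that $\nu=\sigma^2=1$. The matrix in (11) then has rank one and trace $(A+B)/(1+A)\le1$. For the lower bound, its off-diagonal entries change sign.

Under condition 2, take $U=u^\top V$ for a unit vector $u$. Reflection symmetry gives $M=uu^\top V$, so $uu^\top\in\mathcal K$. Shrinking gives (11) for both bounds.

Conversely, assume condition 1 and take $B=1$. Then $uu^\top\in\mathcal K$ for every unit vector $u$ off the coordinate axes. Fix such a $u$, let $u_\perp$ be a unit vector orthogonal to it, and take $\Omega_n\to uu^\top$. We have

$$E(u^\top V-u^\top M_n)^2=1-u^\top\Omega_nu\to0,\qquad E(u_\perp^\top M_n)^2\to0 .$$

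For bounded $f$ and real $t$, it follows that

$$E\{f(X)\,u_\perp^\top V\,e^{itu^\top V}\}=\lim_nE\{f(X)\,u_\perp^\top V\,e^{itu^\top M_n}\}=\lim_nE\{f(X)\,u_\perp^\top M_n\,e^{itu^\top M_n}\}=0 .$$

So, for almost every $x$, the conditional characteristic function of $V$ has zero angular derivative on a countable dense set of points $tu$. It is continuously differentiable, and hence constant on circles. This is condition 2. ∎

*Proof of Theorem 5.* Identify $[0,1)$ with the circle $\mathbb R/\mathbb Z$. Regard $Q$ as a function of $(z,x,v)$ in $L^2$, under the law of $(Z,X)$ times the uniform law. It has mean zero in $v$ and norm $\sigma$.

Let $\chi(z,x,v)$ be a finite sum of nonconstant sines and cosines in $v$, with smooth compactly supported coefficients in $(z,x)$. Such sums are dense among the functions with mean zero in $v$. Assume $\|\chi\|^2<A$, and let $H$ be the antiderivative of $-\chi$ in $v$ that has mean zero.

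For large $n$, give $U$ the following conditional density on the circle:

$$f(u\mid z,x)=1+n^{-1}H(z,x,u+nz).$$

Put $W=U+nZ$ and $\xi=W+n^{-1}\int_0^WH(Z,X,v)\,dv$, both modulo one. The variable $\xi$ is the probability integral transform of $W$, so it is uniform given $(Z,X)$. Let $\zeta$ be independent noise with a smooth density on the circle, and set

$$Y=\mu_Z+Q_Z(\xi+\zeta).$$

This reproduces the observed law. Moreover $G=\bar Q_Z(\xi)$, where $\bar Q_z(v)$ is the average of $Q_z(v+\zeta)$ over $\zeta$.

This confounder is admissible. Indeed, $f(z\mid x,u)$ is proportional to $f(z\mid x)f(u\mid z,x)$, and the last factor is smooth, lies in $[1/2,3/2]$, and has a bounded derivative in $z$. The function $\bar Q_z(v)$ is continuously differentiable in $(z,v)$, with derivatives bounded by a multiple of $\|Q_z\|_{L^2(0,1)}+\|\partial_zQ_z\|_{L^2(0,1)}$. For fixed $(x,u)$, $\xi$ is smooth in $z$, with a derivative bounded uniformly in $(z,x,u)$. Thus $g$ is continuously differentiable in $z$ and $E|\partial_zg|<\infty$.

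Evaluating $\chi$ and $H$ at $(Z,X,W)$, we have

$$\Delta=-\partial_z\log f(U\mid Z,X)=\frac{\chi-n^{-1}\partial_zH}{1+n^{-1}H}=\chi(Z,X,\xi)+O(1/n)$$

uniformly. So $E\Delta^2<A$ for large $n$, $EG^2\le\sigma^2$, and the bias tends to $\langle\bar Q,\chi\rangle$ by (1).

Now let $\zeta$ concentrate at zero, and then let $\chi\to\sqrt A\,Q/\sigma$. This gives $S(A,\sigma^2)=\sigma\sqrt A$ for every $A$. For $\lambda=B/\sigma^2\le1$, mixing with a constant confounder gives $S(A,B)\ge\lambda S(A/\lambda,\sigma^2)=\sqrt{AB}$. The same argument applies to $-Y$. ∎

## F. Proof of Proposition 2

Condition on the training data for one fold. Since $E\sum_zw_z(X)\hat\alpha_s(z,X)=E(\alpha_s\hat\alpha_s)$, the mean of $\hat\phi$ equals the objective in (6) at $(\hat a,\hat b,\hat p)$ minus

$$\hat a(1+C_D^2)\|\hat\alpha_s-\alpha_s\|^2+\hat b(1-C_Y^2)\|\hat g_s-g_s\|^2=o_P(n^{-1/2}).$$

By conditional Chebyshev's inequality, the centred fold average of $\hat\phi-\phi$ is $o_P(n^{-1/2})$. Averaging over folds gives the expansion. The convergence $\|\hat\phi-\phi\|=o_P(1)$ also gives $\hat\omega^2\to\operatorname{var}(\phi)$ in probability. The coverage statements follow from the central limit theorem and $\hat\varepsilon\ge0$. ∎

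## G. Proof of the claims in Example 1

*Balanced treatment.* Here $A=4C_D^2$ and $B=C_Y^2/4$. Put $k=1/(2c)=2C_D/C_Y$. Corollary 1 gives $\pi_-=1-\pi_+=1/(2+k)$ and $A^*(c)=k^2/(1+k)$. The inequality $A\le A^*(c)$ reduces to $C_Y^2+2C_YC_D\le1$.

For any confounder satisfying (2), put $D_1=1-g(1,U)\ge0$, $D_0=g(0,U)\ge0$ and $o_z=\max(2-1/\pi_z,0)$. Then

$$E\sum_z\pi_zD_z=\frac12,\qquad E\sum_z\pi_zD_z^2\le\frac{1+C_Y^2}4,$$

and the bias satisfies

$$\beta=E\sum_z(2\pi_z-1)D_z\le E\sum_z\pi_zD_zo_z .$$

The function $f(o)=(o/2)\{(2-o)/(1-o)\}^{1/2}$ is increasing and convex on $[0,1)$, being a product of nonnegative increasing convex functions. Also $\sum_z\pi_zf(o_z)^2=1/(4\pi_0\pi_1)-1$, which has mean at most $C_D^2$. For $\beta\ge0$, Jensen's and the Cauchy–Schwarz inequalities give

$$f(2\beta)\le2E\sum_z\pi_zD_zf(o_z)\le(1+C_Y^2)^{1/2}C_D .$$

Thus the bias is at most the root of (4).

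Now let $\beta$ be that root and suppose $C_Y^2+2C_YC_D>1$. Evaluating $f$ at $1-C_Y^2$ shows that $2\beta\ge1-C_Y^2$. Hence $\lambda=(2-2\beta)/(1+C_Y^2)\le1$.

Let $U$ take three values. For each $z$, one value has probability $\lambda/2$, with $\pi_z=1/(2-2\beta)$, $D_z=(1+C_Y^2)/2$ and $D_{1-z}=0$. The remaining value has $\pi_1=1/2$ and $D_0=D_1=0$. Substitution shows that this confounder reproduces the observed law, meets (2) with equality, and has bias $\beta$.

*Rare treatment.* Here $A=C_D^2/(e_0e_1)$, so $\sqrt{AB}=C_YC_D/(2\sqrt{e_0e_1})$. Since $|G|\le1/2$,

$$E(ZG\Delta)\le\sqrt{Ae_1/4}=\frac{C_D}{2\sqrt{e_0}}.$$

With $\gamma_0=g(0,U)-1/2$, we have $E(\pi_0\gamma_0)=0$, and so

$$E\{(1-Z)G\Delta\}=-E(\gamma_0)=-E(\pi_1\gamma_0)\le e_1/2 .$$

Therefore $S(A,B)\le C_D/(2\sqrt{e_0})+e_1/2$. This gives the stated numerical bound. It also stays bounded as $e_1\to0$, whereas $\sqrt{AB}$ diverges. ∎
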